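\documentclass[11pt]{amsart}
\usepackage[textwidth=16cm,textheight=23cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{exm}[lem]{Example}
\newtheorem{quest}[lem]{Question}
\newtheorem{remark}[lem]{Remark}
\newtheorem*{thmi}{Theorem}
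\newtheorem*{cori}{Corollary}
\newtheorem*{exmi}{Example}
\newtheorem*{questi}{Question}
\newtheorem*{notation}{Notation}

\title[Torus-stable families and very compressed loci]{Explicit torus-stable families and very compressed loci in Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct explicit torus-stable families of finite subschemes of an affine space of any dimension, and use them to test whether Iarrobino's very compressed loci are components of Hilbert and Quot schemes. We prove that on $\A^3$ they almost never are: for all lengths outside a set of density zero, the very compressed locus is not a component and does not lie in the smoothable component. This happens already in length $96$, and it answers questions of Jelisiejew in the negative. On $\A^n$ with $n\geq4$ the same holds for a proportion at least $2/(n-1)$ of all lengths. Finally, we show that the Gorenstein locus of $\Hilb^d(\A^4)$ is reducible for $d\geq138$, improving the known bound $140$.
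\end{abstract}

\maketitle

\section{Introduction}

The Hilbert scheme $\Hilb^d(\A^n)$ parametrizes the closed subschemes of length $d$ of the affine space. For $n=2$ it is smooth and irreducible \cite{Fog}, and its Bia{\l}ynicki-Birula cells are understood through the work of Ellingsrud and Str{\o}mme \cite{ES}. Oszer \cite{Osz} described these cells by explicit torus-stable families, obtained by spreading out a Hilbert-Burch matrix. This article concerns $n\geq3$. Here there is no Hilbert-Burch theorem, and it is already hard to decide whether a given homogeneous ideal has a nontrivial deformation of negative degree.

\vskip 0.2cm
This question matters because it detects irreducible components \cite{Jel19}. Iarrobino \cite{Iar72} proved that $\Hilb^d(\A^n)$ is reducible for $n\geq3$ and large $d$, by counting the ideals lying between two consecutive powers of a maximal ideal. They form the \emph{very compressed locus} $\VC_{n,d}$. In three variables this locus is too large for the smoothable component when $d=96$, and in characteristic zero it is smoothable for $d\leq95$ by \cite{DJNT}. Later Iarrobino found a larger class of algebras, and among them a locus $\mathcal L_{78}$ showing that $\Hilb^{78}(\A^3)$ is reducible \cite{Iar84}. Further large loci were constructed in \cite{GGGL,Siv}.

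A dimension count proves that a new component exists, but it does not identify the component. The locus $\VC_{n,d}$ is known to be a component for many Hilbert functions $(1,n,e)$ by \cite{Sha}, and for $n=4$ and $21\leq d\leq24$ by \cite{Jel24}. In his list of open problems Jelisiejew asks whether $\VC_{3,96}$ is a component \cite[Problem XIV]{Jel23}. He also asks whether the following alternative always holds: the very compressed locus lies in the smoothable component, or it is a component itself \cite[Problem XV]{Jel23}. For Quot schemes he asks whether it holds for most values of the parameters \cite[Problem XVII]{Jel23}.

\vskip 0.2cm
We show that in three variables the alternative almost always fails. Let $S=\kk[x_1,\dots,x_n]$, $\m=(x_1,\dots,x_n)$ and $F=S^{\oplus r}$, and put $h_k=\dim F_k$. Write the length as
\[
d=h_0+\dots+h_{s-1}+q,\qquad 1\leq q\leq h_s .
\]
The locus $\VC^r_{n,d}$ consists of the translates of the submodules $V+\m^{s+1}F$, where $V\subset F_s$ has codimension $q$. The Hilbert scheme is the case $r=1$.

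\begin{thmi}[Theorem~\ref{main}]
Fix $n\geq3$ and $r\geq1$. There is a constant $C$ such that if $s\geq2$ and $\VC^r_{n,d}$ is an irreducible component of the Quot scheme, then
\[
\frac{h_{s-1}}{n-1}<q<\Bigl(\frac{n-2}{n-1}+Cs^{-(n-1)/n}\Bigr)h_s .
\]
\end{thmi}

For $n=3$ both bounds are asymptotic to $h_s/2$, so very few lengths remain. The \emph{principal component} below is the smoothable component when $r=1$.

\begin{cori}[Corollary~\ref{density}]
Fix $r\geq 1$. There are only $O(D^{7/9})$ lengths $d\leq D$ for which $\VC^r_{3,d}$ is a component or lies in the principal component. For $n\geq4$, the lengths for which $\VC^r_{n,d}$ does neither have lower density at least $2/(n-1)$.
\end{cori}

The failure begins in the first possible length.

\begin{thmi}[Theorem~\ref{small}]
For $d\in\{96,97,98,102,103,104,105\}$ the locus $\VC_{3,d}$ is not a component of $\Hilb^d(\A^3)$ and does not lie in the smoothable component. A general point of $\VC_{3,96}$ is a limit of disjoint unions of a scheme of length $95$ and a reduced point.
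\end{thmi}

The proofs use one construction, which we call an \emph{exchange family}. It takes a homomorphism $\pi\colon K\to S/J$ and an element $f\in F$, and deforms every $\varphi\in K$ to $\varphi+t\pi(\varphi)f$. A single bilinear condition on $(f,\pi)$ guarantees that the result is again a submodule. The equations of the Hilbert scheme are thus replaced by linear algebra.

\begin{exmi}[see Proposition~\ref{cleave}]
Let $I=V+\m^8\subset\kk[x,y,z]$, where $V$ is a general $24$-dimensional space of septics, so that $[I]\in\VC_{3,96}$. There is a sextic $f$ with $f(0,0,z)=z^6$ and $xf,yf\in V$. Then
\[
I_t=\Bigl\{\varphi+t\,\frac{\varphi(0,0,z)}{z^7}\,f\ :\ \varphi\in I\Bigr\}
\]
is an ideal of colength $96$, and it vanishes at the origin and at $(0,0,-t)$.
\end{exmi}

When $J$ is the ideal of a line, as in this example, the construction is a relative of the ray families of Casnati, Jelisiejew and Notari \cite{CJN} and of Hartshorne's elementary biliaison \cite{Har}. The upper bound in Theorem~\ref{main} comes from a different choice, in which $J$ is a power of $\m$ growing with $s$.

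\vskip 0.2cm
The sextic $f$ shows that the scheme deforms to a nearby locus in which the ideal has an element of lower order. This suggests looking near the other classical loci for smaller examples. The Gorenstein locus of $\Hilb^d(\A^4)$ is known to be reducible for $d\geq140$, by a count of compressed algebras \cite{Iar84}, \cite[\S6]{BB}. The smallest such $d$ is the subject of \cite[Problem VI]{Jel23}. Allowing one equation of lower order improves the bound.

\begin{thmi}[Theorem~\ref{gor}]
For $d\geq138$ the Gorenstein locus of $\Hilb^d(\A^4)$ has a component of dimension at least $4d+6$. In particular it is reducible.
\end{thmi}

Our results have clear limits. We do not lower the bound $78$ for $\A^3$, and we do not decide whether $\mathcal L_{78}$ is a component. We also prove no converse to Theorem~\ref{main}.

\begin{questi}[Question~\ref{quest}]
Are the bounds in Theorem~\ref{main} asymptotically sharp for $n\geq4$? Is $\VC_{3,d}$ a component for $d=99,100,101$?
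\end{questi}

The paper is organized as follows. Section~\ref{prelim} fixes the notation and a criterion for not being a component. In Section~\ref{exchange} we construct the exchange families, and in Section~\ref{torus} we relate them to the torus action. Section~\ref{line} treats exchanges along a line, and Section~\ref{fat} treats exchanges along a fat point. We combine the two in Section~\ref{failure}. Section~\ref{gorenstein} concerns the Gorenstein locus and is independent of the rest. Section~\ref{open} discusses the remaining cases.

\section{Preliminaries}\label{prelim}

We work over an algebraically closed field $\kk$ of any characteristic.

\begin{notation}
The symbols $S,\m,F,h_k,s,q$ are as in the introduction. We put
\[
N_k=\dim S_k=\binom{k+n-1}{n-1},\qquad a=h_s-q,
\]
so that $h_k=rN_k$. For $V\in\Gr(a,F_s)$ we write $K_V=V+\m^{s+1}F$. The scheme of submodules of $F$ of colength $d$ is denoted by $\Quot$. We omit $r$ from the notation when $r=1$.
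\end{notation}

The principal component of $\Quot$ is the closure of the locus of quotients supported at $d$ distinct points. Its dimension is $(n+r-1)d$, see \cite[\S3.4]{JS}.

\begin{lem}\label{count}
The locus $\VC^r_{n,d}$ is closed and irreducible of dimension $aq+n$. If $d\geq2$ and $aq+n\geq(n+r-1)d$, then it does not lie in the principal component.
\end{lem}

\begin{proof}
The locus is the image of an injective morphism $\Gr(a,F_s)\times\A^n\to\Quot$. The composition of this morphism with the support morphism $\Quot\to\Sym^d\A^n$ is proper, so the morphism itself is proper. This gives the first claim. If $d\geq 2$ and the locus lies in the principal component, then it is a proper closed subset of that component, so its dimension is smaller than $(n+r-1)d$.
\end{proof}

\begin{lem}\label{criterion}
Suppose that for general $V$ there is a morphism $\gamma\colon\A^1\to\Quot$ with $\gamma(0)=[K_V]$ and $\gamma(t)\notin\VC^r_{n,d}$ for $t\neq0$. Then $\VC^r_{n,d}$ is not an irreducible component.
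\end{lem}

\begin{proof}
Suppose it is a component. Removing the other components from $\Quot$ leaves a nonempty open subset $U\subset\Quot$ contained in $\VC^r_{n,d}$. This subset is stable under translations, so it contains $[K_V]$ for general $V$. Then $\gamma(t)\in U$ for general $t$, a contradiction.
\end{proof}

We will twice use the following standard fact.

\begin{lem}\label{det}
Let $\mathcal E\to\mathcal E'$ be a map of vector bundles of equal rank on $\PP^m$, where $m\geq1$. If $\deg\mathcal E'>\deg\mathcal E$, then the map has a nonzero kernel on some fibre.
\end{lem}

\begin{proof}
The determinant is a form of positive degree, so it has a zero.
\end{proof}

\section{Exchange families}\label{exchange}

In this section $K\subset F$ is any graded submodule of colength $d$. The tangent vectors to $\Quot$ at $[K]$ are the homomorphisms $K\to F/K$. We consider those which factor through a cyclic module,
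\[
K\xrightarrow{\ \pi\ }S/J\xrightarrow{\ \cdot f\ }F/K,
\]
and give a condition under which they integrate to a family that is linear in the parameter.

\begin{defi}\label{datum}
An \emph{exchange datum} for $K$ is a triple $(J,f,\pi)$. Here $J\subset S$ is a homogeneous ideal, $f\in F$ is homogeneous of some degree $e$, and $\pi\colon K\to S/J$ is an $S$-linear map of degree $-e-1$. We require that
\[
Jf\subset K\qquad\text{and}\qquad\pi(Jf)=0 .
\]
Choose a graded $\kk$-linear section $\sigma\colon S/J\to S$ and put $\theta(\varphi)=\sigma(\pi(\varphi))f$. The associated \emph{exchange family} is
\[
K_t=\{\varphi+t\theta(\varphi)\ :\ \varphi\in K\}.
\]
\end{defi}

The map $\theta\colon K\to F$ is $\kk$-linear and lowers degrees by one.

\begin{thm}\label{family}
Each $K_t$ is a submodule of colength $d$, and $t\mapsto[K_t]$ is a morphism $\A^1\to\Quot$.
\end{thm}

\begin{proof}
Let $\mathcal K\subset F[t]$ be the $\kk[t]$-span of the elements $\varphi+t\theta(\varphi)$. Extend $\theta$ by zero on a graded complement of $K$ in $F$. Since $\theta$ lowers degrees, it is locally nilpotent. Hence $1+t\theta$ is an automorphism of the $\kk[t]$-module $F[t]$, and it carries $K[t]$ onto $\mathcal K$. Therefore $F[t]/\mathcal K$ is free of rank $d$ over $\kk[t]$, and its fibres are the spaces $F/K_t$.

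It remains to check that $\mathcal K$ is stable under each variable $x_i$. Take $\varphi\in K$. Since $\pi$ is $S$-linear, the element
\[
g=x_i\,\sigma(\pi(\varphi))-\sigma(\pi(x_i\varphi))
\]
lies in $J$. By Definition~\ref{datum} we have $gf\in K$ and $\theta(gf)=0$, so $gf\in\mathcal K$. Consequently
\[
x_i\bigl(\varphi+t\theta(\varphi)\bigr)=\bigl(x_i\varphi+t\theta(x_i\varphi)\bigr)+t\,gf\in\mathcal K.\qedhere
\]
\end{proof}

\begin{exm}
Take $K=\m^2\subset\kk[x,y,z]$, $J=(x,y)$, $f=z$ and $\pi(\varphi)=\varphi(0,0,z)/z^2$. Then $K_t=(x,y)\m+(z^2+tz)$. For $t\neq0$ this is a planar scheme of length three together with a reduced point.
\end{exm}

\begin{exm}
The condition $\pi(Jf)=0$ cannot be dropped. Take $K=(x^2)\subset\kk[x]$, $J=(x)$, $f=x$ and $\pi(x^2)=1$. The resulting space is spanned by $x^2+tx,x^3,x^4,\dots$. For $t\neq 0$ it does not contain $x(x^2+tx)$, so it is not an ideal.
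\end{exm}

\section{Torus action}\label{torus}

We have constructed a curve through $[K]$. We now place it in a Bia{\l}ynicki-Birula cell, and determine when it leaves the very compressed locus.

Let $t\in\G_m$ act on $F_k$ by $t^{-k}$. The fixed points of the induced action on $\Quot$ are the graded submodules. The limit of a submodule as $t\to0$ is spanned by the top-degree parts of its elements.

\begin{lem}\label{orbit}
For $t\neq0$ we have $K_t=t\cdot K_1$, so $[K_t]$ lies in the Bia{\l}ynicki-Birula cell of $[K]$. If $K_t$ is graded for some $t\neq0$, then the map $f\pi\colon K\to F/K$ is zero.
\end{lem}

\begin{proof}
For $\varphi\in K$ of degree $k$ we have $t\cdot(\varphi+\theta(\varphi))=t^{-k}(\varphi+t\theta(\varphi))$, which proves the first claim. If $K_t$ is graded, then it contains both $\varphi$ and $\theta(\varphi)$ for every homogeneous $\varphi\in K$. So $K\subset K_t$. The colengths agree, hence $K_t=K$ and $\theta(K)\subset K$.
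\end{proof}

\begin{cor}\label{leaves}
Let $(J,f,\pi)$ be an exchange datum for $K_V$ such that $S/J$ has finite length and $f\pi\neq0$. Then $[K_t]\notin\VC^r_{n,d}$ for $t\neq0$.
\end{cor}

\begin{proof}
The map $\pi$ vanishes in large degrees, so $K_t$ contains $\m^kF$ for large $k$. Thus $F/K_t$ is supported at the origin. The points of $\VC^r_{n,d}$ supported at the origin are graded, while $K_t$ is not graded by Lemma~\ref{orbit}.
\end{proof}

\section{Exchange along a line}\label{line}

In the next two sections we look for exchange data for $K_V$. We begin with small $q$. Here we take for $J$ the ideal of a line. There is then a natural choice of $\pi$, and the condition $\pi(Jf)=0$ is automatic.

\begin{thm}\label{low}
Let $n\geq3$ and $s\geq2$. If $(n-1)q\leq h_{s-1}$, then $\VC^r_{n,d}$ is not an irreducible component.
\end{thm}

\begin{proof}
Let $\PP^{n-1}$ parametrize the lines $L\subset\A^n$ through the origin. Let $\mathcal S\subset S_1\otimes\OO$ be the bundle of linear forms vanishing on $L$. It has rank $n-1$ and degree $-1$. Multiplication gives a map
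\[
F_{s-1}\otimes\OO\longrightarrow\mathcal S^\vee\otimes(F_s/V)
\]
from a trivial bundle of rank $h_{s-1}$ to a bundle of rank $(n-1)q$ and degree $q$. It has a nonzero kernel on some fibre. This is clear if the first rank is larger, and follows from Lemma~\ref{det} if the ranks are equal. So for every $V$ there are a line $L$, with ideal $J$, and a nonzero $f\in F_{s-1}$ such that $Jf\subset K_V$.

We claim that for general $V$ there is no line on which all elements of $V$ vanish. For a fixed line, this condition has codimension $ra$ in the Grassmannian, or is never satisfied. Since $q\leq h_{s-1}/2$, we have
\[
a>\frac{h_s}{2}\geq\frac{n(n+1)}{4}\geq n .
\]
The lines form a family of dimension $n-1$, so the claim follows.

Let $V$ be general. Choose coordinates with $J=(x_1,\dots,x_{n-1})$ and write $z=x_n$, so that $S/J=\kk[z]\subset S$. By the claim there are $v\in V$ and a coordinate projection $\lambda\colon F\to S$ with $\lambda(v)|_L\neq0$. Since $K_V\subset\m^sF$, we may define
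\begin{equation}\label{pi}
\pi\colon K_V\to\kk[z],\qquad\pi(\varphi)=\frac{\lambda(\varphi)|_L}{z^s}.
\end{equation}
This map is $S$-linear of degree $-s$, and it kills every element of $K_V\cap JF$. Hence $(J,f,\pi)$ is an exchange datum.

Let $t\neq0$ and suppose that $[K_t]\in\VC^r_{n,d}$. Then $F/K_t$ is supported at one point $p$, and $K_t\subset\m_p^sF$. The submodule $K_t$ contains $J\m^sF$, so $p\in L$. It contains $v+t\pi(v)f$, which has order $s-1$ at the origin, so $p\neq0$. It also contains $x_1z^s$ times any basis vector of $F$. Such an element has order $1<s$ at a nonzero point of $L$. This is a contradiction, and Lemma~\ref{criterion} applies.
\end{proof}

If $f$ does not vanish on $L$, the family splits off a point. In three variables we can arrange this in nearly the whole range of Theorem~\ref{low}.

\begin{prop}\label{cleave}
Let $n=3$, $r=1$, $s\geq2$ and $q\leq\lfloor s^2/4\rfloor$. Then a general point of $\VC_{3,d}$ is a limit of disjoint unions of a scheme of length $d-1$ and a reduced point.
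\end{prop}

\begin{proof}
Let $S=\kk[x,y,z]$ and $J=(x,y)$. We first show that the map
\[
\mu\colon J_{s-1}\to(S_s/V)^{\oplus2},\qquad g\mapsto(xg,yg)
\]
is surjective for general $V$. Surjectivity is an open condition, so one example suffices. Consider the monomials $x^iy^jz^k$ of degree $s$ with $i$ odd and $j\geq1$. Their number is
\[
\sum_{m=2}^{s}\lfloor m/2\rfloor=\lfloor s^2/4\rfloor .
\]
Select $q$ of them, and let $V$ be spanned by all other monomials of degree $s$. If $w$ is a selected monomial, then $w/x$ and $w/y$ lie in $J$. The monomials $wy/x$ and $wx/y$ have an even exponent of $x$, so they lie in $V$. Thus $\mu(w/x)=(w,0)$ and $\mu(w/y)=(0,w)$, and $\mu$ is surjective.

For general $V$ we can therefore find $g\in J_{s-1}$ such that $f=z^{s-1}-g$ satisfies $xf,yf\in V$. With $\pi$ as in \eqref{pi}, the triple $(J,f,\pi)$ is an exchange datum. On the $z$-axis $L$ we have
\[
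\bigl(\varphi+t\theta(\varphi)\bigr)\big|_L=(z+t)\,z^{s-1}\pi(\varphi).
\]
So $K_t$ vanishes at $(0,0,-t)$. Moreover $K_t$ contains $J\m^s$ and the element $z^{s+1}+tzf$, which restricts to $z^s(z+t)$. Hence for $t\neq0$ the part of the scheme away from the origin is exactly one reduced point.
\end{proof}

\section{Exchange along a fat point}\label{fat}

The previous section handles small $q$, where it is the element $f$ that must be found. For large $q$ we reverse the roles. We take $J=\m^{j+2}$, so that any $f$ of the right degree satisfies $Jf\subset K_V$, and we solve for $\pi$.

\begin{thm}\label{high}
Let $0\leq j\leq s-1$. Suppose that $N_{j+1}\leq q$ and
\begin{equation}\label{ineq}
(n-1)\Bigl(1+\frac1{j+n}\Bigr)a<h_{s+1}-N_{j+2}.
\end{equation}
Then $\VC^r_{n,d}$ is not an irreducible component.
\end{thm}

\begin{proof}
Put $J=\m^{j+2}$ and fix a nonzero $f\in F_{s-1-j}$. Then $Jf\subset\m^{s+1}F\subset K_V$. Since $N_{j+1}\leq q$, a general $V$ satisfies $V\cap S_{j+1}f=0$.

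An $S$-linear map $\pi\colon K_V\to S/J$ of degree $j-s$ vanishes in degrees $s+2$ and higher. It is the same as a pair of linear maps
\[
\pi_0\colon V\to S_j,\qquad\pi_1\colon F_{s+1}\to S_{j+1}
\]
such that $\pi_1(x_iv)=x_i\pi_0(v)$ for all $i$ and all $v\in V$. These are $naN_{j+1}$ linear equations in $aN_j+h_{s+1}N_{j+1}$ unknowns. The condition $\pi(Jf)=0$ says that $\pi_1(S_{j+2}f)=0$, which adds $N_{j+2}N_{j+1}$ linear equations. There is a nonzero solution as soon as
\[
\Bigl(n-\frac{N_j}{N_{j+1}}\Bigr)a<h_{s+1}-N_{j+2}.
\]
As $N_j/N_{j+1}=(j+1)/(j+n)$, this is inequality \eqref{ineq}.

We obtain an exchange datum with $\pi\neq0$. Multiplication by $f$ embeds $S_j$ in $F_{s-1}$ and embeds $S_{j+1}$ in $F_s/V$. Hence $f\pi\neq0$, and we conclude by Corollary~\ref{leaves} and Lemma~\ref{criterion}.
\end{proof}

Theorem~\ref{high} is efficient for large $s$. For the classical examples with $s=7$ we need a finer choice of $J$.

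\begin{prop}\label{seven}
Let $n=3$, $r=1$, $s=7$ and $18\leq q\leq21$. Then $\VC_{3,d}$ is not an irreducible component.
\end{prop}

\begin{proof}
We have $N_6=28$, $N_7=36$, $N_8=45$ and $15\leq a\leq18$. By Corollary~\ref{leaves} and Lemma~\ref{criterion}, it suffices to find for every $V$ an exchange datum with $S/J$ of finite length and $f\pi\neq0$.

\vskip 0.1cm
Suppose first that $S_1V\neq S_8$. A nonzero functional on $S_8/S_1V$ defines a map $\pi\colon K_V\to S/\m$ of degree $-8$. The forms $f\in S_7$ with $\pi(S_1f)=0$ make up a subspace of codimension at most $3<q$. So one of them lies outside $V$, and $(\m,f,\pi)$ is the required datum.

\vskip 0.1cm
Now suppose that $S_1V=S_8$. For a nonzero linear form $\ell$ put $J=(\ell)+\m^2$. Let $\Pi_\ell$ be the space of $S$-linear maps $K_V\to S/J$ of degree $-7$. It consists of the pairs
\[
\pi_0\colon V\to\kk,\qquad\pi_1\colon S_8\to S_1/\langle\ell\rangle
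\]
with $\pi_1(uv)=\pi_0(v)u$ for $u\in S_1$ and $v\in V$. Let $\mathcal Q$ be the bundle with fibres $S_1/\langle\ell\rangle$ on the plane of linear forms. It has rank $2$ and degree $1$. The space $\Pi_\ell$ is the kernel at $\ell$ of a map
\[
(V^\vee\otimes\OO)\oplus(S_8^\vee\otimes\mathcal Q)\longrightarrow(S_1\otimes V)^\vee\otimes\mathcal Q .
\]
The two ranks are $a+90$ and $6a$, so $\dim\Pi_\ell\geq90-5a$. If $a=18$, the ranks are equal and the degrees are $45$ and $54$, so Lemma~\ref{det} applies. In every case we can fix $\ell$ with $\Pi_\ell\neq0$.

Let $\Phi_\ell=\{f\in S_6:\ell f\in V\}$. Then $\dim\Phi_\ell\geq28-q$, and $Jf\subset K_V$ for $f\in\Phi_\ell$. The ideal $J$ is generated by $\ell$ and three quadrics $w_1,w_2,w_3$. So the condition $\pi(Jf)=0$ reads
\[
\pi_0(\ell f)=0,\qquad\pi_1(w_1f)=\pi_1(w_2f)=\pi_1(w_3f)=0 .
\]
These are seven bilinear equations on $\Phi_\ell\times\Pi_\ell$. If $q\leq20$, then $\dim\Phi_\ell\geq8$, so we fix $\pi\neq0$ and solve for $f\neq0$. If $q=21$, then $\dim\Phi_\ell\geq7$ and $\dim\Pi_\ell\geq15$, so we fix $f\neq0$ and solve for $\pi\neq0$.

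Finally $\pi_0\neq0$, because $S_1V=S_8$. Hence the image of $f\pi$ contains $f$, which is nonzero modulo $K_V$.
\end{proof}

\section{The alternative and its failure}\label{failure}

We now have one construction for small $q$ and one for large $q$. In this section we combine them with the dimension count of Lemma~\ref{count}. All implied constants depend only on $n$ and $r$.

\begin{thm}\label{main}
Fix $n\geq3$ and $r\geq1$. There is a constant $C$ such that if $s\geq2$ and $\VC^r_{n,d}$ is an irreducible component of the Quot scheme, then
\[
\frac{h_{s-1}}{n-1}<q<\Bigl(\frac{n-2}{n-1}+Cs^{-(n-1)/n}\Bigr)h_s .
\]
\end{thm}

\begin{proof}
The lower bound is Theorem~\ref{low}. For the upper bound we may assume that $s$ is large, since enlarging $C$ takes care of finitely many values of $s$. Put
\[
\varepsilon=s^{-(n-1)/n},\qquad j=\lfloor1/\varepsilon\rfloor\leq s-1 .
\]
Then $1/(j+n)\leq\varepsilon$. Also $N_{j+2}=O(s^{(n-1)^2/n})$, so there is a constant $C$ with $N_{j+2}\leq C\varepsilon h_s$. We take $C\geq1$.

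Suppose that $q\geq\bigl(\frac{n-2}{n-1}+C\varepsilon\bigr)h_s$. Then $q\geq h_s/2\geq N_{j+1}$ for large $s$. Moreover
\[
0\leq(n-1)a\leq\bigl(1-(n-1)C\varepsilon\bigr)h_s\leq(1-2C\varepsilon)h_s .
\]
The left side of \eqref{ineq} is therefore at most
\[
(1+\varepsilon)(1-2C\varepsilon)h_s\leq(1-C\varepsilon)h_s<h_{s+1}-N_{j+2}.
\]
By Theorem~\ref{high} the locus is not a component.
\end{proof}

\begin{cor}\label{density}
Fix $r\geq1$. There are only $O(D^{7/9})$ lengths $d\leq D$ for which $\VC^r_{3,d}$ is a component or lies in the principal component. For $n\geq4$, the lengths for which $\VC^r_{n,d}$ does neither have lower density at least $2/(n-1)$.
\end{cor}

\begin{proof}
Each value of $s$ corresponds to a block of $h_s$ consecutive lengths. In this block
\[
d\leq r\binom{s+n}{n}=\frac{s+n}{n}\,h_s,\qquad aq\geq\min(a,q)\,\frac{h_s}2 .
\]
By Lemma~\ref{count}, the locus can lie in the principal component only when $\min(a,q)=O(s)$. This accounts for $O(s)$ lengths in the block.

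Let $n=3$. Then $h_s-h_{s-1}=r(s+1)$ and $h_s=O(s^2)$. By Theorem~\ref{main}, the locus is a component for at most $O(s^{4/3})$ lengths in the block. Summing over $s=O(D^{1/3})$ gives $O(D^{7/9})$.

Let $n\geq4$. By Theorem~\ref{main}, the locus is a component for at most $\bigl(\frac{n-3}{n-1}+o(1)\bigr)h_s$ lengths in the block. So the alternative fails for at least $\bigl(\frac2{n-1}-o(1)\bigr)h_s$ of them. Since $h_s=o(d)$, an incomplete last block does not affect the density.
\end{proof}

\begin{thm}\label{small}
For $d\in\{96,97,98,102,103,104,105\}$ the locus $\VC_{3,d}$ is not a component of $\Hilb^d(\A^3)$ and does not lie in the smoothable component. A general point of $\VC_{3,96}$ is a limit of disjoint unions of a scheme of length $95$ and a reduced point.
\end{thm}

\begin{proof}
Here $s=7$ and $d=84+q$. We have
\[
aq+3-3d=33q-q^2-249=(q-12)(21-q)+3,
\]
which is positive for $12\leq q\leq21$. By Lemma~\ref{count} the locus does not lie in the smoothable component for $96\leq d\leq105$.

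It is not a component for $q\leq14$ by Theorem~\ref{low}, since $h_6=28$. It is not a component for $18\leq q\leq21$ by Proposition~\ref{seven}. The last claim is Proposition~\ref{cleave}, since $\lfloor49/4\rfloor=12$.
\end{proof}

\begin{remark}
In characteristic zero, \cite{DJNT} shows that $\VC_{3,d}$ is smoothable for $d\leq95$. So $96$ is the smallest length for which the alternative fails on $\A^3$.
\end{remark}

\section{Gorenstein locus}\label{gorenstein}

We have seen that a locus with maximal Hilbert function can deform to one whose ideals contain an element of lower order. In this section we count Gorenstein ideals of the second kind in four variables. The example of length $140$ has Hilbert function $(1,4,10,20,35,35,20,10,4,1)$, and we impose on it one equation of order four. The method is Iarrobino's parameter count \cite{Iar84}.

\vskip 0.2cm
Let $n=4$ and $P=\bigoplus_kP_k$, where $P_k=S_k^\vee$. The ring $S$ acts on $P$ by contraction, $(g\hook G)(u)=G(gu)$. We use Macaulay duality in the following form, see \cite{IK}. For nonzero $G\in P$ the ideal $\Ann(G)$ is $\m$-primary and Gorenstein, of colength $\dim S\hook G$. Every element of $P$ killed by $\Ann(G)$ lies in $S\hook G$.

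Let $Y\subset P_9$ be the set of $G_9$ for which the contraction map $S_4\to P_5$ has rank exactly $34$. For $G_9\in Y$ the kernel is spanned by one quartic, which we denote by $g$.

\begin{lem}\label{Y}
The set $Y$ is locally closed of dimension at least $198$. For $G_9\in Y$ the contraction maps $S_i\to P_{9-i}$ have ranks
\[
1,4,10,20,34,34,20,10,4,1\qquad(i=0,\dots,9).
\]
\end{lem}

\begin{proof}
Choose $34$ vectors in $\kk^4$ whose evaluation functionals on $S_4$ are linearly independent. They are also independent on $S_5$, as we see by multiplying with a general linear form. The sum of the evaluation functionals on $S_9$ then lies in $Y$, so $Y$ is nonempty.

A $35\times56$ matrix has rank at most $34$ in codimension at most $(35-34)(56-34)=22$. Since $\dim P_9=220$, we get $\dim Y\geq198$.

A nonzero element of the kernel in degree $i\leq3$ would give at least four independent elements of the kernel in degree $4$. So the maps are injective for $i\leq3$. The remaining ranks follow by transposition.
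\end{proof}

The ranks in Lemma~\ref{Y} add up to $138$. Adding terms of lower degree to $G_9$ may increase the length, but one linear condition prevents this.

\begin{lem}\label{length}
Let $G=G_9+G_8+\dots+G_0$ with $G_i\in P_i$ and $G_9\in Y$. If $g^2\hook G_8=0$, then $\dim S\hook G=138$.
\end{lem}

\begin{proof}
The top-degree parts of the elements of $S\hook G$ include all homogeneous elements of $S\hook G_9$. So the dimension is at least $138$.

By Lemma~\ref{Y} we have $S_{9-i}\hook G_9=P_i$ for $i\leq3$. Induction on the degree gives $\m^6\hook G=P_{\leq3}$, a space of dimension $35$. Next, $S_5\hook G_9$ has dimension $34$ and is killed by $g$. Hence
\[
S_5\hook G_9=\{\Psi\in P_4:g\hook\Psi=0\},\qquad\dim\m^5\hook G=35+34=69 .
\]
Modulo $P_{\leq3}$, the element $g\hook G$ equals $g\hook G_8\in P_4$, which is killed by $g$ by assumption. Therefore $g\hook G\in\m^5\hook G$. It follows that $S\hook G$ is spanned by $\m^5\hook G$ and the images of $S_{\leq3}$ and of a complement of $g$ in $S_4$. Its dimension is at most $69+35+34=138$.
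\end{proof}

\begin{remark}
In terms of the symmetric decomposition of \cite{Iar94}, the condition $g^2\hook G_8=0$ says that the subquotient $Q(1)$ vanishes.
\end{remark}

\begin{thm}\label{gor}
For $d\geq138$ the Gorenstein locus of $\Hilb^d(\A^4)$ has a component of dimension at least $4d+6$. In particular it is reducible.
\end{thm}

\begin{proof}
Let $\mathcal Y$ be the reduced scheme of all $G$ as in Lemma~\ref{length}. We have $\dim P_{\leq8}=495$, and $g^2\hook G_8=0$ is one nonzero linear condition. So
\[
\dim\mathcal Y\geq198+494=692 .
\]
Contraction $S/\m^{10}\to P_{\leq9}$ has constant rank $138$ on $\mathcal Y$. Its kernel defines a morphism from $\mathcal Y$ to the Gorenstein locus of $\Hilb^{138}(\A^4)$, sending $G$ to $\Ann(G)$. The fibre through $G$ lies in $S\hook G$, so it has dimension at most $138$. Hence the image has dimension at least $554$.

All schemes in the image are supported at the origin. Translating them gives a family of dimension at least $558=4\cdot138+6$. Adding $d-138$ general reduced points gives a family of Gorenstein schemes of length $d$ and of dimension at least $4d+6$. The closure of the locus of reduced schemes is a component of dimension $4d$, so there is another component.
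\end{proof}

\section{Where the alternative may hold}\label{open}

Our families show that a very compressed locus is not a component, and they give no information inside the interval of Theorem~\ref{main}. That interval does contain components. For instance, the loci $\VC_{4,d}$ with $21\leq d\leq24$ from \cite{Jel24} have $s=3$ and $6\leq q\leq9$, while the lower bound is $10/3$.

For $n\geq5$ a count of equations suggests that the bounds are close to the truth. This count is only a heuristic. A tangent vector of degree $-1$ at $[K_V]$ is given by $ah_{s-1}+qh_{s+1}$ unknowns, subject to $naq$ linear equations. If $q/h_s$ tends to $\xi$, the equations outnumber the unknowns for large $s$ when $\xi(1-\xi)>1/n$. For $n=5$ this range begins at $\xi\approx0.276$, and Theorem~\ref{main} excludes $\xi<0.25$.

\begin{quest}\label{quest}
Let $n\geq4$ and suppose that $q/h_s$ stays in a compact subset of the interval $\bigl(\frac1{n-1},\frac{n-2}{n-1}\bigr)$. Is $\VC_{n,d}$ a component for large $s$? Is $\VC_{3,d}$ a component for $d=99,100,101$?
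\end{quest}

\end{document}
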